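\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\dd{\bar\delta}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Stab}{Stab}

\title[Perfect matchings in partite hypergraphs]{Perfect matchings in partite hypergraphs of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $k$-partite $k$-uniform hypergraph with classes of size $n$.
We determine asymptotically the minimum $l$-degree that forces a perfect matching in $H$ whenever $l/n$ is large or small, with no assumption on $k$.
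In particular, $l$-degree $(1/2+\eps)n^{k-l}$ suffices for all $n\ge2$ and $k>l\ge C(\eps)n$.
Neither the constant $1/2$ nor the linear dependence on $n$ can be improved.
For bounded $n$ we also prove a rainbow version, whose sharp degree condition is given by the Gaussian distribution function.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By Dirac's theorem~\cite{Dirac}, a graph of even order has a perfect matching as soon as every vertex is adjacent to at least half of the vertices.
The analogous problem for hypergraphs has been studied intensively.
A \emph{$k$-graph} $H$ is a family of $k$-subsets, called edges, of a finite vertex set, and a \emph{perfect matching} is a partition of the vertex set into edges.
The \emph{degree} of a set of vertices is the number of edges containing it.
For $1\le l<k$, put
\[
 h(k,l)=1-\left(1-\frac1k\right)^{k-l}.
\]
H\`an, Person and Schacht~\cite{HPS} conjectured that, when $k$ divides the order, the minimum degree of $l$-sets that forces a perfect matching is asymptotically a proportion $\max\{1/2,h(k,l)\}$ of the largest possible degree.
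The case $l=k-1$ had been solved exactly by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and the range $l\ge k/2$ is due to Pikhurko~\cite{Pik}.
Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} and Ferber and Jain~\cite{FJ} reduced the conjecture to an inequality for sums of independent random variables.
It now follows from the recent work on Feige's conjecture by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{Fu}; see also~\cite{MS,NW}.

In these results $k$ is fixed and the number of edges in the matching tends to infinity.
For the related Erd\H{o}s matching conjecture, this restriction has lately been removed.
Iarovikova et al.~\cite{IKK} and Ling~\cite{Ling} proved that conjecture for all but finitely many choices of the parameters, including a bounded number of very large edges.
Here we study minimum degree conditions without restricting the uniformity.

\subsection{Matchings in $k$-partite $k$-graphs}

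Throughout, a \emph{$k$-partite $k$-graph} has classes $V_1,\dots,V_k$ of a common size $n\ge2$, and each edge consists of one vertex from each class.
A set is \emph{legal} if no two of its vertices lie in the same class, and $\delta_l(H)$ is the least degree of a legal $l$-set.
Following Lo and Markstr\"om~\cite{LM}, let $m'_l(k,n)$ be the least integer $m$ for which $\delta_l(H)\ge m$ forces a perfect matching.

Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS} showed that $m'_{k-1}(k,n)\le n/2+1$ for all $k$ and $n$.
The following results concern fixed $k$ and large $n$.
Pikhurko~\cite{Pik} proved that $m'_l(k,n)\sim n^{k-l}/2$ for $l\ge k/2$.
Lo and Markstr\"om~\cite{LM} found the exact value of $m'_1(3,n)\sim5n^2/9$.
The vertex degree problem was then solved for $k=4$ by Lu, Wang and Yuan~\cite{LWY}, and larger $k$ were treated by Han, Lu, Wang and Yuan~\cite{HLWY}.
The lower bounds come from two standard constructions.

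\begin{dfn}[Parity and space barriers] \label{dfn:barriers}
Let $W_i\subseteq V_i$ for each $i$, and let $W=\bigcup_iW_i$.
If $|W|$ is odd, the legal $k$-sets with an even number of vertices in $W$ form a \emph{parity barrier}.
If $|W|=n-1$, the legal $k$-sets meeting $W$ form a \emph{space barrier}.
\end{dfn}

Neither has a perfect matching.
Our main theorem shows that which of them determines the threshold depends on the ratio $l/n$, a parameter that cannot be seen when $k$ is fixed.

\begin{thm} \label{thm:main}
For every $\eps>0$ there is a constant $C$ such that the following hold for all integers $n\ge2$ and $1\le l<k$.
\begin{itemize}
\item[(i)] If $l\ge Cn$, then $\frac12n^{k-l}\le m'_l(k,n)\le\lceil(\frac12+\eps)n^{k-l}\rceil$.
\item[(ii)] If $n\ge Cl$, then $\left|m'_l(k,n)/n^{k-l}-\max\{\frac12,h(k,l)\}\right|\le\eps$.
\item[(iii)] If $\max\{n,l\}\ge C$, then $m'_l(k,n)\le\lceil(\max\{\frac12,h(k,l)\}+\eps)n^{k-l}\rceil$.
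\end{itemize}
\end{thm}

Part (i) is the principal assertion.
It applies to every class size, and it gives the threshold $1/2$ even when $l/k$ is so small that $h(k,l)$ is close to $1-1/e$.
By (ii), its hypothesis is best possible up to the value of $C$.
For fixed $k$, part (ii) follows from the known method, and the point of (ii) and (iii) is that $C$ does not depend on $k$.
We do not determine the threshold in general when $l$ and $n$ have the same order, which includes the case that both are bounded.

Theorem~\ref{thm:main} yields exact thresholds in large uniformity.
It also shows that Pikhurko's theorem needs only one of $k$ and $n$ to be large.

\begin{cor} \label{cor:main}
\begin{itemize}
\item[(a)] Given $n,j\ge2$, we have $m'_{k-j}(k,n)=\lfloor n^j/2\rfloor+1$ for all sufficiently large $k$.
\item[(b)] Given $\eps>0$, for all but finitely many pairs $(k,n)$ we have $m'_l(k,n)\le\lceil(\frac12+\eps)n^{k-l}\rceil$ whenever $k/2\le l<k$.
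\end{itemize}
\end{cor}

For bounded $n$ we prove more.
Given $k$-partite $k$-graphs $H_1,\dots,H_n$ on the same classes, a \emph{rainbow perfect matching} is a sequence of disjoint edges $e_1,\dots,e_n$ with $e_i\in H_i$.
Let $\Phi$ be the standard normal distribution function.

\begin{thm} \label{thm:rainbow}
Let $n\ge2$ and $\alpha_1,\dots,\alpha_n\in(0,1)$.
If
\begin{equation} \label{eqn:gauss}
 \Phi^{-1}(\alpha_1)+\dots+\Phi^{-1}(\alpha_n)>0,
\end{equation}
then there are $l_0$ and $c>0$ such that, for $k>l\ge l_0$, any $H_1,\dots,H_n$ with classes of size $n$ and $\delta_l(H_i)\ge\alpha_in^{k-l}$ have at least $c(n!)^k$ rainbow perfect matchings.
If the sum in~\eqref{eqn:gauss} is negative, then for every $l$ and all large $k$ there are $H_1,\dots,H_n$ satisfying these degree conditions with no rainbow perfect matching.
\end{thm}

The paper is organized as follows.
Section~\ref{sec:notation} contains notation, standard tools and the lower bounds.
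Theorem~\ref{thm:rainbow} is proved in Section~\ref{sec:bounded}.
Sections~\ref{sec:reduce}--\ref{sec:perfect} deal with large $n$ and complete the proof of Theorem~\ref{thm:main}.

We now outline the argument.
When $n$ is bounded, there is no room for absorption or for rounding a fractional matching.
Instead we expose a random perfect matching of the complete $k$-partite $k$-graph, one class at a time.
After smoothing, a convex function of the sum in~\eqref{eqn:gauss} is almost a submartingale.
So with probability bounded away from zero, the process reaches a state in which two of the $n$ conditional densities sum to more than~$1$ and none is small.
The matching is then completed by a pigeonhole argument.
When $n$ is large, we merge classes in pairs until boundedly many remain.
This nearly preserves the minimum vertex degree, together with a weighting of the edges that rules out space barriers.
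The absorption lemma of~\cite{LM} then applies.

\section{Notation and extremal graphs} \label{sec:notation}

We identify each class with $[n]=\{1,\dots,n\}$, and $H$ with a subset of $[n]^k$.
Means, inner products and norms on $[n]^k$ refer to the uniform probability measure, and $\|\cdot\|$ is the $L^2$-norm.
We write $t_+=\max\{t,0\}$.
For $f\colon[n]^k\to[0,1]$, $J\subseteq[k]$ and $y\in[n]^J$, let $f^y$ be obtained from $f$ by fixing $x_J=y$.
We call $\E f^y$ the \emph{density} of the legal set $y$, and write $\dd_l(f)$ for the least density of a legal $l$-set.
By averaging, $\dd_l(f)$ is nonincreasing in $l$.
We put $\dd_l(H)=\dd_l(1_H)=\delta_l(H)/n^{k-l}$.

A \emph{diagonal} is a sequence of \emph{rows} $x^1,\dots,x^n\in[n]^k$ in which each \emph{column} $(x^1_j,\dots,x^n_j)$ is a permutation of $[n]$.
Thus $H$ has a perfect matching if and only if it contains all rows of some diagonal.
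In a \emph{random diagonal} the columns are independent uniform permutations.

\subsection{Functions on $[n]^k$}

We use the orthogonal decomposition $f=\sum_{S\subseteq[k]}f_S$, in which $f_S$ depends only on $x_S$ and has mean zero in each $x_j$ with $j\in S$; see~\cite[Chapter~8]{OD}.
Write $f_j=f_{\{j\}}$ when only one function $f$ is involved, and $f^{(1)}=\sum_jf_{\{j\}}$.
We call $L$ \emph{linear} if $L=L^{(1)}$, that is, if $L(x)=\sum_jX_j(x_j)$ with $\E X_j=0$ for all $j$.
Define
\[
 T_\rho f=\sum_S\rho^{|S|}f_S,\qquad
 \Stab_\rho(f)=\sum_S\rho^{|S|}\|f_S\|^2,\qquad
 \Inf^\rho_j(f)=\sum_{S\ni j}\rho^{|S|}\|f_S\|^2 .
\]
For $\rho\in[0,1]$, the operator $T_\rho$ averages $f$ after resampling each coordinate with probability $1-\rho$.
Suppose that the pairs $(x_j,x'_j)$ are independent with uniform marginals, and that $\E[u(x'_j)\mid x_j]=\rho u(x_j)$ whenever $\E u=0$.
Then
\begin{equation} \label{eqn:stab}
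 \E f(x)f(x')=\Stab_\rho(f).
\end{equation}
For two distinct rows of a random diagonal this holds with $\rho=-1/(n-1)$.

We need two classical inequalities.
The hypercontractive inequality~\cite[Chapter~10]{OD} states that
\begin{equation} \label{eqn:hyper}
 \|T_\rho f\|_q\le\|f\|\qquad\text{if $q>2$ and $0\le\rho\le(q-1)^{-1/2}n^{1/q-1/2}$.}
\end{equation}
By the Berry--Esseen theorem~\cite{vB}, if $L=\sum_jX_j$ is linear, $|X_j|\le\theta$ for all $j$ and $\sigma=\|L\|>0$, then
\begin{equation} \label{eqn:BE}
 |\PP(L\le t\sigma)-\Phi(t)|\le\theta/\sigma\qquad\text{for all real $t$.}
\end{equation}

\subsection{Lower bounds}

\begin{prp} \label{prp:lower}
Let $n\ge2$ and $1\le l<k$.
Then $m'_l(k,n)\ge n^{k-l}/2$, with strict inequality if $l\le k-2$.
Also $m'_l(k,n)\ge(h(k,l)-(l+1)/n)n^{k-l}$.
\end{prp}

\begin{proof}
Consider a legal $l$-set, and let $I$ index the classes that it misses.
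In a parity barrier its degree is $\frac12(n^{k-l}\pm\prod_{i\in I}(n-2|W_i|))$.
If $n$ is odd, choose the sizes $|W_i|=(n\pm1)/2$ to have odd sum, so the product is $\pm1$.
If $n$ is even, take $|W_i|=n/2$ for $i\ge2$ and $|W_1|\in\{n/2,n/2+1\}$.
The product then vanishes unless $I=\{1\}$, in which case the degree is at least $n/2-1$.
This proves the first assertion.

Next take a space barrier in which the $|W_i|$ differ by at most one.
Then $\sum_{i\in I}|W_i|\ge n(k-l)/k-(l+1)$.
By the AM--GM inequality, and since $t\mapsto t^{k-l}$ is increasing and $(k-l)$-Lipschitz on $[0,1]$, the density of our $l$-set is at least
\[
 1-\prod_{i\in I}\left(1-\frac{|W_i|}n\right)\ge1-\left(1-\frac1k\right)^{k-l}-\frac{l+1}n. \qedhere
\]
\end{proof}

For the second assertion of Theorem~\ref{thm:rainbow}, choose $z_i>\Phi^{-1}(\alpha_i)$ with $\sum_iz_i<0$.
Let $L(x)=\sum_j(x_j-(n+1)/2)$ and $H_i=\{x:L(x)\le z_i\|L\|\}$.
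The values of $L$ on the rows of a diagonal sum to zero, so there is no rainbow perfect matching.
For fixed $l$, the central limit theorem gives $\dd_l(H_i)\to\Phi(z_i)>\alpha_i$ as $k\to\infty$.

\section{Classes of bounded size} \label{sec:bounded}

In this section we fix $n$ and a vector $\alpha=(\alpha_1,\dots,\alpha_n)$ satisfying~\eqref{eqn:gauss}.
Constants may depend on $n$ and $\alpha$, but not on $k$.
We let $x^1,\dots,x^n$ be a random diagonal.
For $t\in[0,1]^n$ define
\[
 G(t)=\binom n2^{-1}\sum_{i<i'}(t_i+t_{i'}-1)_+\prod_{r\ne i,i'}t_r .
\]
The first lemma bounds the proportion of rainbow perfect matchings in terms of $G$ and smoothed indicator functions.

\begin{lma} \label{lma:count}
Let $f_1,\dots,f_n\colon[n]^k\to\{0,1\}$ and $N\in\mathbb N$.
There is $\rho\in[0,1-4^{-N}]$ such that
\[
 \E\prod_{i}f_i(x^i)\ge\E\,G\bigl(T_\rho f_1(x^1),\dots,T_\rho f_n(x^n)\bigr)-2n\sqrt{n/N}.
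\]
\end{lma}

\begin{proof}
Put $\kappa=\sqrt{n/N}$.
On $[0,1]$, the function $\rho\mapsto\sum_i\Stab_\rho(f_i)$ is nondecreasing with values in $[0,n]$.
So there is $\eta\in\{4^{-1},\dots,4^{-N}\}$ with
\begin{equation} \label{eqn:gap}
 \Stab_{1-\eta/2}(f_i)-\Stab_{1-2\eta}(f_i)\le\kappa^2\qquad\text{for all $i$.}
\end{equation}
Set $\rho=1-\eta$ and $t_i=T_\rho f_i(x^i)$.

Let $R$ contain each $j\in[k]$ with probability $\eta$, independently of everything else.
For $2\le m\le n$, let $\cF_m$ be the $\sigma$-algebra generated by $R$, the columns outside $R$ and the rows $x^{m+1},\dots,x^n$.
Note that $\cF_n\subseteq\cF_m$.
For $i\le m$ put $b_{i,m}=\E[f_i(x^i)\mid\cF_m]$, and let $a_i=b_{i,n}$.

Consider two copies of $x^i$ that are independent given $\cF_m$.
They differ in each coordinate independently with probability $\eta(m-1)/m$, and then form a uniform pair of distinct values.
By~\eqref{eqn:stab}, we have $\E b_{i,m}^2=\Stab_{\rho_m}(f_i)$, where
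\[
 \rho_m=1-\eta\,\frac{m-1}m\cdot\frac n{n-1}\in[1-\eta,1-\eta/2].
\]
Moreover $a_i=\E[b_{i,m}\mid\cF_n]$, $t_i=\E[a_i\mid x^i]$ and $\E t_i^2=\Stab_{\rho^2}(f_i)\ge\Stab_{1-2\eta}(f_i)$.
Hence~\eqref{eqn:gap} and Pythagoras' theorem give
\begin{equation} \label{eqn:close}
 \E|b_{i,m}-a_i|\le\kappa\qquad\text{and}\qquad\E|a_i-t_i|\le\kappa .
\end{equation}

Given $\cF_2$, the probability that $f_1(x^1)=f_2(x^2)=1$ is at least $(b_{1,2}+b_{2,2}-1)_+$.
Therefore
\[
 \E\prod_if_i(x^i)\ge\E\Bigl[(a_1+a_2-1)_+\prod_{i\ge3}f_i(x^i)\Bigr]-2\kappa .
\]
For $m=3,\dots,n$ in turn, we may replace the factor $f_m(x^m)$ by $b_{m,m}$, since the other factors are $\cF_m$-measurable.
By~\eqref{eqn:close} we may then replace it by $a_m$ at a cost of at most $\kappa$.
Finally, replacing every $a_i$ by $t_i$ costs at most $n\kappa$.
This gives the lower bound $\E[(t_1+t_2-1)_+t_3\cdots t_n]-2n\kappa$.
The same argument applies to every pair of rows, and we average over the pairs.
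\end{proof}

Next we construct a minorant of $G$ whose mean does not decrease, to second order, when a column is exposed.
The use of $\Phi^{-1}$ is inspired by Ehrhard's inequality~\cite{Ehr} and its proofs by Borell~\cite{Bor} and by Neeman and Paouris~\cite{NP}.

\begin{lma} \label{lma:potential}
There is a $C^3$ function $\Psi\colon[0,1]^n\to[0,\infty)$, nondecreasing in each variable, such that $\Psi(\alpha)>0$, $\Psi\le G$ and the following holds.
Let $g_1,\dots,g_n\colon[n]\to\mathbb R$ have mean zero, let $\pi$ be a uniform permutation of $[n]$, and let $\Delta=(g_i(\pi(i)))_{i\in[n]}$.
Then for all $t\in[0,1]^n$,
\begin{equation} \label{eqn:hessian}
 \E\bigl[\Delta^{\mathsf T}\,\nabla^2\Psi(t)\,\Delta\bigr]\ge0 .
\end{equation}
\end{lma}

\begin{proof}
For $s>0$ put $p_0=\Phi(-ns)$ and $p_1=\Phi(s)$, and define
\[
 Q(u)=\Phi^{-1}(p_0+(p_1-p_0)u),\qquad Y(t)=\sum_iQ(t_i).
\]
The function $Q$ is smooth on $[0,1]$, increases from $-ns$ to $s$, and satisfies $Q''=Q\cdot(Q')^2$.
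By~\eqref{eqn:gauss} we can fix $s$ so large that $\theta=Y(\alpha)/2$ is positive.
Set
\[
 Z=ns,\qquad\lambda=4+Z(nZ^2/\theta+Z),\qquad\psi(y)=c_0(y-\theta)_+^\lambda,\qquad\Psi=\psi\circ Y,
\]
where $c_0>0$ is chosen next.

Suppose that $Y(t)\ge0$.
Then $Q(t_i)\ge-(n-1)s>Q(0)$, so every $t_i$ is positive.
If $t_i$ and $t_{i'}$ are the two largest coordinates, then $Q(t_i)+Q(t_{i'})\ge0$.
This means that $t_i+t_{i'}\ge(1-2p_0)/(p_1-p_0)>1$.
Thus $G$ is positive on the compact set $\{Y\ge0\}$, and so $\Psi\le G$ if $c_0$ is small enough.

It remains to check~\eqref{eqn:hessian}, and we may assume that $Y=Y(t)>\theta$.
Let $z_i=Q(t_i)$, $u_i=Q'(t_i)g_i$, $\bar u=\frac1n\sum_iu_i$, $v_i=u_i-\bar u$ and $V=\sum_i\|v_i\|^2$.
The left side of~\eqref{eqn:hessian} equals
\[
 \psi''(Y)\,\E\Bigl(\sum_iu_i(\pi(i))\Bigr)^2+\psi'(Y)\sum_iz_i\|u_i\|^2 .
\]
Here
\[
 \E\Bigl(\sum_iu_i(\pi(i))\Bigr)^2=\sum_i\|u_i\|^2-\frac1{n-1}\sum_{i\ne i'}\langle u_i,u_{i'}\rangle=\frac n{n-1}V\ge V.
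\]
Since $|z_i|\le Z$ and $\sum_iz_i>\theta$, we also have
\[
 \sum_iz_i\|\bar u+v_i\|^2\ge\theta\|\bar u\|^2-2Z\sqrt{nV}\,\|\bar u\|-ZV\ge-(nZ^2/\theta+Z)V .
\]
As $\psi''(Y)/\psi'(Y)=(\lambda-1)/(Y-\theta)\ge(\lambda-1)/Z$, the choice of $\lambda$ gives~\eqref{eqn:hessian}.
\end{proof}

We control the third order terms by hypercontractivity, as De, Mossel and Neeman~\cite{DMN} do in their proof that majority is stablest.

\begin{lma} \label{lma:lowinf}
There are $\rho_*\in(0,1)$ and $\tau>0$ with the following property.
If $f_1,\dots,f_n\colon[n]^k\to\{0,1\}$ satisfy $\E f_i\ge\alpha_i$ and $\Inf_j^{\rho_*}(f_i)\le\tau$ for all $i$ and $j$, then $\E\prod_if_i(x^i)\ge\Psi(\alpha)/2$.
\end{lma}

\begin{proof}
Choose $N$ with $2n\sqrt{n/N}\le\Psi(\alpha)/4$, and set $\rho_*=1-4^{-N}$.
Take $\rho\le\rho_*$ from Lemma~\ref{lma:count} and put $F_i=T_\rho f_i$.
As $\Psi\le G$, it suffices to show that
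\begin{equation} \label{eqn:goal}
 \E\Psi\bigl(F_1(x^1),\dots,F_n(x^n)\bigr)\ge3\Psi(\alpha)/4 .
\end{equation}

Let $t^{(j)}\in[0,1]^n$ be the conditional mean of $(F_i(x^i))_{i\in[n]}$ given the first $j$ columns.
Given the first $j-1$ columns, the increment $t^{(j)}-t^{(j-1)}$ has the form of $\Delta$ in Lemma~\ref{lma:potential}.
Its $i$th entry is a conditional mean of $D_jF_i(x^i)$, where $D_jF=\sum_{S\ni j}F_S$.
Expand $\Psi$ about $t^{(j-1)}$.
The first order term has mean zero and the second order term has nonnegative mean.
Summing over $j$ and using Jensen's inequality, we get
\[
 \E\Psi(t^{(k)})\ge\Psi(t^{(0)})-C_0\sum_{i,j}\|D_jF_i\|_3^3,
\]
where $C_0$ depends only on $\Psi$.
Also $\Psi(t^{(0)})\ge\Psi(\alpha)$.

By~\eqref{eqn:hyper} there is $q\in(2,3]$, depending only on $n$ and $\rho_*$, such that $T_{\sqrt{\rho_*}}$ has norm at most $1$ from $L^2$ to $L^q$.
Since $|D_jF_i|\le1$ and $T_{\rho/\rho_*}$ is an averaging operator,
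\[
 \|D_jF_i\|_3^3\le\|T_{\rho_*}D_jf_i\|_q^q\le\|T_{\sqrt{\rho_*}}D_jf_i\|^q=\Inf_j^{\rho_*}(f_i)^{q/2}.
\]
Moreover $\sum_j\Inf_j^{\rho_*}(f_i)\le\max_{r\in\mathbb N}r\rho_*^r\le1/(1-\rho_*)$.
So the total error is at most $C_0n\tau^{q/2-1}/(1-\rho_*)$, and~\eqref{eqn:goal} holds if $\tau$ is small enough.
\end{proof}

Influential classes are removed by the usual energy increment (see, e.g.,~\cite{Jones}).

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
The second assertion was proved in Section~\ref{sec:notation}.
For the first, take $\rho_*$ and $\tau$ from Lemma~\ref{lma:lowinf} and put $l_0=\lceil n/((1-\rho_*)\tau)\rceil$.
Start with $f_i=1_{H_i}$.
Suppose that $\Inf_j^{\rho_*}(f_i)>\tau$ for some $i$ and $j$.
Fixing $x_j$ to a uniformly random value increases $\Stab_{\rho_*}(f)$ by $(1/\rho_*-1)\Inf_j^{\rho_*}(f)$ on average.
Hence there is a permutation $\pi$ such that fixing $x_j=\pi(i)$ in each $f_i$ increases $\sum_i\Stab_{\rho_*}(f_i)$ by at least $(1-\rho_*)\tau$.
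Make these restrictions and repeat.

The sum stays in $[0,n]$, so we stop after fixing $r\le l_0$ columns.
By the degree conditions, the final functions satisfy $\E f_i\ge\alpha_i$.
By Lemma~\ref{lma:lowinf}, at least $\Psi(\alpha)(n!)^{k-r}/2$ choices of the other columns give a rainbow perfect matching.
\end{proof}

\section{Reducing the uniformity} \label{sec:reduce}

A \emph{contraction to $k'$ classes} is a map $\Sigma\colon[n]^{k'}\to[n]^k$ of the form
\[
 \Sigma(y)=\bigl(\pi_1(y_{g(1)}),\dots,\pi_k(y_{g(k)})\bigr),
\]
where $g\colon[k]\to[k']$ is any function and the $\pi_j$ are permutations of $[n]$.
Contractions are closed under composition and map diagonals to diagonals.
So if $\Sigma^{-1}(H)$ has a perfect matching, then so does $H$.

Merging classes along matchings goes back to~\cite{AGS,Pik}, and Wen and Lv~\cite{WL} use random pairings to lower the uniformity in the Erd\H{o}s matching problem.
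Here we have to protect the degree of every vertex, although $k$ may be far too large for a union bound.
All implicit constants in the next proof are absolute.

\begin{lma} \label{lma:halve}
There is $k_0$ such that the following holds for all $n\ge3$ and even $k\ge k_0$.
For any $f,w\colon[n]^k\to[0,1]$ there is a contraction $\Sigma$ to $k/2$ classes with
\[
 \dd_1(f\circ\Sigma)\ge\dd_1(f)-4k^{-1/8}\qquad\text{and}\qquad\|(w\circ\Sigma)^{(1)}\|\le\|w^{(1)}\|+4k^{-1/8}.
\]
\end{lma}

\begin{proof}
Put $\delta=\dd_1(f)$ and $\tau=k^{-1/8}$.
Let $\cP$ be a uniformly random partition of $[k]$ into pairs.
Independently for each $P=\{i,j\}\in\cP$, let $M_P\subseteq[n]^P$ be a uniformly random perfect matching between $V_i$ and $V_j$.
Restricting a function to $\prod_PM_P$ amounts to composing it with a contraction, whose new classes are the sets $M_P$.
We first modify these matchings slightly, and then estimate the sampling errors.

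\medskip\noindent\textbf{Step 1: repairing the matchings.}
For $z=(a,b)\in[n]^P$ we have
\[
 \E f^z=\E f+f_i(a)+f_j(b)+f_P(a,b).
\]
Call $z$ \emph{poor} if $\E f^z<\delta-2\tau$, and let $p_P$ be the proportion of poor pairs in $[n]^P$.
Both $\E f+f_i(a)$ and $\E f+f_j(b)$ are at least $\delta$.
So if $z$ is poor, then either $f_P(z)<-\tau$, or both $f_i(a)$ and $f_j(b)$ are less than $-\tau$.
Hence $p_P\le\tau^{-2}\|f_P\|^2+\tau^{-4}\|f_i\|^2\|f_j\|^2$.
A given pair belongs to $\cP$ with probability $1/(k-1)$, so
\begin{equation} \label{eqn:poor}
 \E\sum_{P\in\cP}p_P=O(\tau^{-4}/k)=O(\tau^4).
\end{equation}
Also, by averaging, each vertex of $V_i\cup V_j$ lies in at least $2\tau n$ pairs that are not poor.

Suppose that $p_P<4\tau^2$ and that a perfect matching between $V_i$ and $V_j$ contains a poor pair $(a,b)$.
It contains at least $2\tau n$ pairs $(a',b')$ with $(a,b')$ not poor, and at least $2\tau n$ pairs $(a'',b'')$ with $(a'',b)$ not poor.
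As $p_P<4\tau^2$, we can choose these so that $(a',b'')$ is not poor.
If the two chosen pairs are distinct, replace them and $(a,b)$ by $(a,b')$, $(a'',b)$ and $(a',b'')$.
If they coincide, use just $(a,b')$ and $(a'',b)$.
In both cases the number of poor pairs in the matching drops.

Repeating this by a fixed rule turns $M_P$ into a matching $M^*_P$ without poor pairs, which depends only on $f$, $P$ and $M_P$.
If $p_P\ge4\tau^2$, set $M^*_P=M_P$.
Let $N=\sum_P|M^*_P\setminus M_P|$.
Each repair changes at most three pairs, and $M_P$ has $np_P$ poor pairs on average.
So $\E N=O(\tau^4n)$ by~\eqref{eqn:poor}.

\medskip\noindent\textbf{Step 2: sampling errors.}
Condition on $\cP$.
The random function $\xi_P=n1_{M_P}-1$ of $x_P$ has mean zero in each variable, and its expectation over $M_P$ is zero.
If $u\colon[n]^P\to\mathbb R$ has mean zero in each variable, then $\langle u,\xi_P\rangle$ is the average of $u$ over $M_P$.
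By~\eqref{eqn:stab}, this average has second moment $\|u\|^2/(n-1)$.
For $\cA\subseteq\cP$ and $u\colon[n]^k\to\mathbb R$, put $Z_\cA(u)=\langle u,\prod_{P\in\cA}\xi_P\rangle$.
The $\xi_P$ are independent, so such variables are orthogonal for distinct $\cA$, and
\begin{equation} \label{eqn:Z}
 \E[Z_\cA(u)^2\mid\cP]=(n-1)^{-|\cA|}\,\|u_{\bigcup\cA}\|^2 .
\end{equation}

For $z\in[n]^P$, the average of $f^z$ over $\prod_{P'\ne P}M_{P'}$ equals $\E f^z+e_P(z)$, where $e_P(z)=\sum_{\cA\not\ni P}Z_\cA(f^z)$.
Here and below, sums run over nonempty $\cA\subseteq\cP$.
Given $\cP$, the function $e_P$ is independent of $M_P$, and~\eqref{eqn:Z} gives
\begin{equation} \label{eqn:crude}
 \E[e_P(z)^2\mid\cP,M_P]\le1/(n-1)\qquad\text{for every $z\in[n]^P$.}
\end{equation}

For $z\in M_P$ we need a better bound.
Write $e_P(z)=A_P(z)+B-B_P$, where
\[
 A_P(z)=\sum_{\cA\not\ni P}Z_\cA(f^z-f),\qquad B=\sum_{\cA}Z_\cA(f),\qquad B_P=\sum_{\cA\ni P}Z_\cA(f).
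\]
If $U\cap P=\emptyset$, then the average of $\|(f^z-f)_U\|^2$ over $z\in[n]^P$ is $\sum_{\emptyset\ne T\subseteq P}\|f_{U\cup T}\|^2$.
Therefore
\[
 \E\Bigl[\sum_P\sum_{z\in M_P}A_P(z)^2\Bigm|\cP\Bigr]=n\sum_P\sum_{\cA\not\ni P}\ \sum_{\emptyset\ne T\subseteq P}(n-1)^{-|\cA|}\|f_{T\cup\bigcup\cA}\|^2 .
\]
A set $S$ occurs as $T\cup\bigcup\cA$ at most $|S|$ times, always with $|\cA|\ge\max\{1,|S|/2-1\}$.
As $n\ge3$, the coefficient of $\|f_S\|^2$ is at most $6|S|2^{-|S|/2}$.
It is zero unless $S$ contains a member of $\cP$, which has probability at most $\binom{|S|}2/(k-1)$.
By~\eqref{eqn:Z}, the same two statements hold for the coefficients in the conditional means of $B^2$ and of $\sum_PB_P^2$.
Since $r^32^{-r/2}$ is bounded, it follows that
\begin{equation} \label{eqn:fine}
 \E\Bigl[B^2+\sum_PB_P^2+\sum_P\sum_{z\in M_P}A_P(z)^2\Bigr]=O(1/k).
\end{equation}

\medskip\noindent\textbf{Step 3: choosing an outcome.}
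Let $\mathcal E$ be the event that $\sum_Pp_P<4\tau^2$, that $N\le\tau^2n$, and that $|e_P(z)|\le\tau$ for all $P\in\cP$ and $z\in M_P^*$.
By Markov's inequality, the first two conditions fail with probability $O(\tau^2)$.
By~\eqref{eqn:fine}, the third fails for some $P$ and $z\in M_P$ with probability $O(\tau^{-2}/k)$.
By~\eqref{eqn:crude}, it fails for some $P$ and $z\in M_P^*\setminus M_P$ with probability at most $\tau^{-2}\E N/(n-1)=O(\tau^2)$.
So $\PP(\mathcal E)\ge1-\tau$ if $k_0$ is large.

Let $w'$ be the restriction of $w$ to $\prod_PM_P$, and define $A^w_P$ from $w$ as $A_P$ was defined from $f$.
Up to a constant depending on $P$, the density of the vertex $z=(a,b)\in M_P$ for $w'$ is $w_i(a)+w_j(b)+w_P(z)+A_P^w(z)$.
Hence
\[
 \|w'^{(1)}\|^2\le\sum_P\frac1n\sum_{z\in M_P}\bigl(w_i(a)+w_j(b)+w_P(z)+A_P^w(z)\bigr)^2 .
\]
Without the terms $A_P^w$, the right side would have mean at most $\|w^{(1)}\|^2+1/(k-1)$.
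So Minkowski's inequality and~\eqref{eqn:fine}, applied to $w$, give $\E\|w'^{(1)}\|\le\|w^{(1)}\|+O(k^{-1/2})$.
Since $\|w^{(1)}\|\le1$, some outcome in $\mathcal E$ satisfies $\|w'^{(1)}\|\le\|w^{(1)}\|+3\tau$.

Fix this outcome and let $\Sigma$ be the contraction given by the $M_P^*$.
Label $M_P$ and $M_P^*$ by $[n]$ so that common pairs receive the same label.
Passing from the $M_P$ to the $M_P^*$ then alters at most a proportion $N/n\le\tau^2$ of the points in the product of any set of classes.
Thus each $z\in M^*_P$ has density at least $\E f^z+e_P(z)-\tau^2\ge\delta-4\tau$ for $f\circ\Sigma$.
Also $\|w\circ\Sigma-w'\|\le\tau$, which gives the second inequality.
\end{proof}

\begin{cor} \label{cor:contract}
For every $\zeta>0$ there is $K$ such that the following holds for all $n\ge3$ and $k\ge2$.
For any $f,w\colon[n]^k\to[0,1]$ there is a contraction $\Sigma$ to $k'$ classes, where $2\le k'\le K$, with $\dd_1(f\circ\Sigma)\ge\dd_1(f)-\zeta$ and $\|(w\circ\Sigma)^{(1)}\|\le\|w^{(1)}\|+\zeta$.
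\end{cor}

\begin{proof}
Apply Lemma~\ref{lma:halve} as long as there are more than $K$ classes.
When their number is odd, first add a coordinate on which neither function depends; this changes neither quantity.
The number of classes falls geometrically, so the total loss is $O(K^{-1/8})$.
\end{proof}

For Theorem~\ref{thm:main}(iii) we must also preserve the degrees of larger sets when $l$ is proportional to $k$.
We use a concentration estimate that is uniform in the dimension.
Its proof follows the inductive method of Carlen, Carvalho and Loss~\cite{CCL}.

\begin{lma} \label{lma:fourth}
Let $u\colon[n]^k\to[0,1]$ and $X=\sum_i(u(x^i)-\E u)$, where $x^1,\dots,x^n$ is a random diagonal.
Then $\E X^4\le9n^2$.
\end{lma}

\begin{proof}
Let $F$ be a symmetric function of the rows, and put $v(x^1)=\E[F\mid x^1]-\E F$.
By~\eqref{eqn:stab}, $\E v(x^1)v(x^2)\le\|v\|^2/(n-1)^2$, so $\Var\sum_iv(x^i)\le n^2\|v\|^2/(n-1)$.
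The covariance of $F$ and $\sum_iv(x^i)$ is $n\|v\|^2$.
Hence the Cauchy--Schwarz inequality gives $\|v\|^2\le\Var(F)/(n-1)$.
For $n\ge3$ this says that $\Var F\le\frac{n-1}{n-2}\E\Var(F\mid x^1)$.
Given $x^1$, the other rows form a random diagonal on classes of size $n-1$.
By induction,
\[
 \Var F\le(n-1)\,\E\Var(F\mid x^1,\dots,x^{n-2}).
\]
Given $n-2$ rows, $X$ lies in an interval of length $2$.
Taking $F=X$ gives $\E X^2\le n$.
If $X'$ is a conditionally independent copy of $X$, then taking $F=X^2$ gives
\[
 \Var(X^2)\le\tfrac n2\,\E(X^2-X'^2)^2\le2n\,\E(X+X')^2\le8n^2. \qedhere
\]
\end{proof}

\begin{lma} \label{lma:oneshot}
For all $1\le d<K$ and $\zeta>0$ there is $n_0$ such that the following holds for $n\ge n_0$, $k\ge K$ and $d\lceil k/K\rceil\le l<k$.
For any $f\colon[n]^k\to[0,1]$ there is a contraction $\Sigma$ to $K$ classes such that every vertex, and all but at most $n^{d-1}$ legal $d$-sets, have density at least $\dd_l(f)-\zeta$ for $f\circ\Sigma$.
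\end{lma}

\begin{proof}
Let $g$ split $[k]$ into $K$ nonempty groups of size at most $\lceil k/K\rceil$, and choose the $\pi_j$ independently and uniformly.
Fix a legal set of at most $d$ new vertices, and reveal the permutations in the groups that it meets.
This fixes at most $l$ coordinates, so the average of $f$ over the other coordinates is at least $\dd_l(f)$.

Now reveal the other groups one at a time.
Each step replaces the mean of an already determined $[0,1]$-valued function by its average over the rows of a random diagonal.
By Lemma~\ref{lma:fourth}, the total change exceeds $\zeta$ with probability $O_{K,\zeta}(n^{-2})$.
So the expected numbers of exceptional vertices and $d$-sets are $O_{K,\zeta}(n^{-1})$ and $O_{K,\zeta}(n^{d-2})$, and Markov's inequality completes the proof.
\end{proof}

\section{Fractional matchings} \label{sec:fractional}

A \emph{fractional matching} gives nonnegative weights to the edges so that the weight at each vertex is at most $1$.
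It is \emph{perfect} if equality holds at every vertex.
By the separating hyperplane theorem, if $H$ has no perfect fractional matching, then some linear function is positive on all of $H$.

The first of our two criteria is the partite form of the argument in~\cite{AFHRRS,FJ}.
It uses the following inequality; see~\cite[Theorem~2]{MS} for a short proof.

\begin{thm}[Fu et al.~\cite{Fu}] \label{thm:feige}
Let $Y_1,\dots,Y_r$ be independent nonnegative random variables with means at most $1$, and let $d\ge1$.
Then $\PP(\sum_jY_j<r+d)\ge(1-1/(r+d))^r$.
\end{thm}

\begin{lma} \label{lma:feige}
If $1\le d<k$ and $H\subseteq[n]^k$ satisfies $\dd_d(H)>h(k,d)$, then $H$ has a perfect fractional matching.
\end{lma}

\begin{proof}
Suppose that a linear function $\sum_jX_j$ is positive on $H$.
Let $\mu_j=-\min X_j$, and assume that $\mu_1\ge\dots\ge\mu_k\ge0$.
Let $y$ consist of vertices minimizing $X_1,\dots,X_d$.
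Every edge containing $y$ satisfies $\sum_{j>d}X_j>d\mu_d$.
If $\mu_d=0$, then there is no such edge.
Otherwise Theorem~\ref{thm:feige}, applied to $1+X_j/\mu_d$ for $j>d$, shows that $y$ has density at most $h(k,d)$.
Both cases contradict the hypothesis.
\end{proof}

The hypothesis of Theorem~\ref{thm:main}(i) is lost under contraction, so we replace it by a certificate that survives.

\begin{dfn}[$(c,\tau)$-weighting]
A \emph{$(c,\tau)$-weighting} of $H\subseteq[n]^k$ is a function $w$ with $c1_H\le w\le1_H$ and $\|w^{(1)}\|\le\tau$.
\end{dfn}

\begin{lma} \label{lma:weighting}
Let $0<\eps<1/2$ and $\tau>0$.
If $k>l\ge100n/(\eps\tau)^2$ and $\dd_l(H)\ge1/2+\eps$, then $H$ has an $(\eps^2/8,\tau)$-weighting.
\end{lma}

\begin{proof}
Let $f=1_H$.
The norm $\|w^{(1)}\|$ is the maximum of $\langle w,L\rangle$ over linear $L$ with $\|L\|\le1$.
By the minimax theorem, it suffices to find, for each such $L=\sum_jX_j$, a function $w$ with $\eps^2f/8\le w\le f$ and $\langle w,L\rangle\le\tau$.

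Let $\theta=\eps\tau/10$ and $J=\{j:\max|X_j|>\theta\}$.
Each $j\in J$ has $\|X_j\|^2>\theta^2/n$, so $|J|\le l$.
Hence $\alpha_y=\E f^y\ge1/2+\eps$ for every $y\in[n]^J$.
Put $L'=\sum_{j\notin J}X_j$ and $\sigma=\|L'\|$.
We choose $w$ so that $\E w^y$ does not depend on $y$, and then $\langle w,L\rangle=\langle w,L'\rangle$.

If $\sigma\le\tau$, we can take $w^y=f^y/(2\alpha_y)$.
If $\sigma>\tau$, then~\eqref{eqn:BE} gives $\PP(L'>-\eps\sigma)\le\Phi(\eps)+\eps/10\le1/2+\eps/2$.
So the set $G_y=\{f^y=1,\ L'\le-\eps\sigma\}$ has measure $\beta_y\ge\eps/2$.
Take
\[
 w^y=\frac{\eps}{4\beta_y}1_{G_y}+\frac{\eps^2}{8\alpha_y}f^y .
\]
Then $\eps^2f/8\le w\le f$, and $\langle w^y,L'\rangle\le-\eps^2\sigma/4+\eps^2\sigma/4=0$ for every $y$.
\end{proof}

In the next lemma it is essential that $\tau$ does not depend on $k$.

\begin{lma} \label{lma:certificate}
For all $\eps,c>0$ there is $\tau>0$ such that the following holds for all $n,k\ge2$.
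If $H\subseteq[n]^k$ satisfies $\dd_1(H)\ge1/2+\eps$ and has a $(c,\tau)$-weighting $w$, then $H$ has a perfect fractional matching.
\end{lma}

\begin{proof}
Put $B=9+\sqrt{2/\eps}$, let $\beta>0$ be sufficiently small in terms of $\eps$ and $c$, and set $\tau=c\beta/(4B)$.
Suppose that a linear function $L=\sum_jX_j$ is positive on $H$.
We truncate $L$ to obtain a linear function of bounded norm that correlates with $w$.
Rescale $L$ so that
\[
 \PP(x\in H,\ L(x)>1)\le\beta\le\PP(x\in H,\ L(x)\ge1),
\]
and let $H^+=\{x\in H:L(x)>1\}$.

In each class $V_j$ choose a vertex $a_j$ of density at most $\beta$ in $H^+$, and put $U_j=X_j-X_j(a_j)$.
Let $a\in V_j$.
A proportion at least $2\eps-\beta\ge\eps$ of the choices of the other coordinates give an edge of $H$ with $a$ and an edge of $H\setminus H^+$ with $a_j$.
The value of $L$ is positive on the first edge and lies in $(0,1]$ on the second, and the difference is $U_j(a)$.
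Hence $U_j(a)>-1$.
Call $a$ \emph{heavy} if $U_j(a)>1$.
The same comparison shows that a heavy vertex has density at least $\eps$ in $H^+$.

Let $\lambda$ be the expected number of heavy vertices in a uniform $x\in[n]^k$.
We claim that
\begin{equation} \label{eqn:heavy}
 \lambda\le2\beta/\eps .
\end{equation}
Otherwise, retain each heavy vertex of $x$ independently with a common probability, chosen so that the number $N$ retained has mean $2\beta/\eps$.
Since $N\le1+\binom N2$, we get
\[
 2\beta=\eps\E N\le\E[N1_{H^+}]\le\beta+\E\binom N2\le\beta+2\beta^2/\eps^2,
\]
which is false for small $\beta$.

With probability at least $1/2+\eps-\beta-\lambda\ge1/2$, the point $x$ lies in $H\setminus H^+$ and has no heavy vertex.
On this event $\sum_j\min\{U_j,1\}$ lies in a fixed interval of length~$1$.
The summands take values in $[-1,1]$, so by~\eqref{eqn:BE} this sum has standard deviation at most $9$.
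Now put
\[
 A=\beta^{-1/2},\qquad Y_j=\min\{U_j,A\},\qquad T=\sum_j(Y_j-\E Y_j).
\]
The difference $Y_j-\min\{U_j,1\}$ lies in $[0,A]$ and vanishes except at heavy vertices.
So~\eqref{eqn:heavy} gives $\|T\|\le9+A\sqrt\lambda\le B$ and $\E Y_j\le1+A\lambda\le2$.

Note that $L=\sum_j(U_j-\E U_j)$.
Thus $T\ge L$ at every point where no $U_j$ exceeds $A$.
Where $U_j>A$ we have $T\ge A-2+T_j$, and here $T_j=T-(Y_j-\E Y_j)$ is independent of $x_j$.
In all cases,
\[
 T\ge\min\{L,1\}-\sum_j1_{\{U_j>A\}}(3-A-T_j)_+ .
\]
As $A\ge4$, we have $\E(3-A-T_j)_+\le\|T_j\|^2/(4(A-3))\le B^2/A$.
Since $c1_H\le w\le1_H$ and $L$ is positive on $H$, it follows that
\[
 \langle w,T\rangle\ge c\beta-\lambda B^2/A\ge c\beta-2B^2\beta^{3/2}/\eps\ge c\beta/2 .
\]
But $T$ is linear, so $\langle w,T\rangle\le\|w^{(1)}\|\,\|T\|\le c\beta/4$, a contradiction.
\end{proof}

\section{Finding perfect matchings} \label{sec:perfect}

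Once the number of classes is bounded, we can argue in the usual way.
We need the case $l=1$ of the absorption lemma in~\cite{LM}, and Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{lma}[Lo and Markstr\"om~\cite{LM}] \label{lma:absorb}
Let $k\ge2$, $0<\gamma<1/(10k^3)$ and $\gamma'=\gamma^{2k-1}/20$, and let $n$ be sufficiently large.
Every $H\subseteq[n]^k$ with $\dd_1(H)\ge1/2+\gamma$ contains a matching $M$ with at most $(k-1)\gamma^kn$ edges that has the following property.
If $W$ avoids $V(M)$ and has the same number of vertices in each class, this number being at most $\gamma'n$, then $H[V(M)\cup W]$ has a perfect matching.
\end{lma}

\begin{thm}[Kahn~\cite{Kahn}] \label{thm:kahn}
For all $k$ and $\zeta>0$ there is $\kappa>0$ with the following property.
Suppose that a $k$-graph has a fractional matching of total weight $\nu$ in which the edges through any two vertices have total weight at most $\kappa$.
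Then it has a matching with at least $(1-\zeta)\nu$ edges.
\end{thm}

\begin{lma} \label{lma:finish}
For all $\eps,c>0$ there is $\tau>0$ such that the following holds for every $k\ge2$ and $n\ge n_0(\eps,c,k)$.
Let $H\subseteq[n]^k$ satisfy $\dd_1(H)\ge1/2+\eps$ and one of these conditions:
\begin{itemize}
\item[(a)] $H$ has a $(c,\tau)$-weighting $w$;
\item[(b)] for some $1\le d<k$, all but at most $n^{d-1}$ legal $d$-sets have density at least $h(k,d)+\eps$.
\end{itemize}
Then $H$ has a perfect matching.
\end{lma}

\begin{proof}
Let $2\tau$ be the constant given by Lemma~\ref{lma:certificate} for $\eps/2$ and $c$.
Given $k$, choose $\gamma$ sufficiently small, then $m$ sufficiently large, and then $n_0$.
Remove the vertices of the matching $M$ from Lemma~\ref{lma:absorb}, obtaining $H_1$ with classes of size $n_1$.
This changes the average of any $[0,1]$-valued function over a product of classes by at most $k|M|/n\le\gamma/2$.

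Choose $m$ vertices uniformly from each class of $H_1$, and let $H_2$ be the subgraph that they induce.
We claim that the following hold with probability at least $1-\gamma'/2$.
\begin{itemize}
\item Every legal set in the sample has density in $H_2$ within $\gamma$ of its density in $H$.
\item In case (a), the same holds for the densities of $w$, and for each $j$ the average of $w_j^2$ over the sample is at most $\|w_j\|^2+\gamma$.
\item In case (b), the sample contains no exceptional $d$-set.
\end{itemize}
Indeed, up to an event of probability $O(km^2/n)$ we may sample with replacement.
Each sampled vertex affects each of the averages over the remaining classes by at most $1/m$.
So by the bounded differences inequality, the first two statements fail with probability $O((m+1)^ke^{-\gamma^2m/(2k)})$.
The third fails with probability $O_{k,m}(1/n)$.

On this event $\dd_1(H_2)\ge1/2+\eps/2$.
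In case (a), the linear part of the restriction of $w$ has norm at most $(\tau^2+k\gamma)^{1/2}+\sqrt k\gamma\le2\tau$.
In case (b), we have $\dd_d(H_2)>h(k,d)$.
So $H_2$ has a perfect fractional matching, by Lemma~\ref{lma:certificate} or Lemma~\ref{lma:feige}.

Average these fractional matchings over the sample, using zero weights when the event fails, and multiply by $n_1/m$.
The result is a fractional matching of $H_1$ of total weight at least $(1-\gamma'/2)n_1$.
The weight through any two vertices is at most $m/n_1$.
By Theorem~\ref{thm:kahn}, some matching in $H_1$ leaves at most $\gamma'n$ vertices of each class uncovered, and $M$ absorbs them.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1/2$.
The lower bounds follow from Proposition~\ref{prp:lower}.
The upper bound in (ii) follows from (iii) applied with $\eps/2$.
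So it remains to prove the upper bounds in (i) and (iii).

For any given $n_0$, Theorem~\ref{thm:rainbow} with $H_i=H$ and $\alpha_i=1/2+\eps$ gives both bounds for all $n<n_0$, provided that $l$ is large in terms of $n_0$ and $\eps$.
The hypotheses of (i) and (iii) ensure this if $C$ is large.
Hence we may assume that $n$ is sufficiently large in terms of $\eps$ alone.

For (i), let $\dd_l(H)\ge1/2+\eps$.
Put $c=\eps^2/8$, and take $\tau$ from Lemma~\ref{lma:finish} for $\eps/2$ and $c$.
If $C\ge400/(\eps\tau)^2$, then Lemma~\ref{lma:weighting} gives a $(c,\tau/2)$-weighting $w$ of $H$.
Apply Corollary~\ref{cor:contract} to $1_H$ and $w$ with $\zeta=\min\{\eps,\tau\}/2$.
Then $H'=\Sigma^{-1}(H)$ satisfies $\dd_1(H')\ge1/2+\eps/2$, and $w\circ\Sigma$ is a $(c,\tau)$-weighting of $H'$.
The number of classes of $H'$ is bounded in terms of $\eps$.
By Lemma~\ref{lma:finish}(a), $H'$ has a perfect matching, and hence so does $H$.

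For (iii), let $\dd_l(H)\ge\max\{1/2,h(k,l)\}+\eps$ and $K=\lceil20/\eps\rceil$.
If $k\le K^2$, then Lemma~\ref{lma:finish}(b) applies directly.
So let $k>K^2$.
We use the elementary estimate
\begin{equation} \label{eqn:h}
 |h(r,d)-(1-e^{d/r-1})|\le1/r\qquad\text{for $1\le d<r$.}
\end{equation}

\noindent\textbf{Case 1: $l<2k/K$.}
By~\eqref{eqn:h}, $\dd_1(H)\ge1-1/e+3\eps/4$.
Corollary~\ref{cor:contract} gives a contraction to a bounded number $k'$ of classes with $\dd_1(\Sigma^{-1}(H))\ge1-1/e+\eps/2$.
As $h(k',1)\le1-1/e$, Lemma~\ref{lma:finish}(b) applies with $d=1$ and $\eps/2$ in place of $\eps$.

\smallskip\noindent\textbf{Case 2: $l\ge2k/K$.}
Put $d=\lfloor l/\lceil k/K\rceil\rfloor$.
Then $1\le d<K$ and $d/K\ge l/k-2/K$, so~\eqref{eqn:h} gives $h(K,d)\le h(k,l)+\eps/4$.
Apply Lemma~\ref{lma:oneshot} with $\zeta=\eps/4$.
The resulting $K$-partite $K$-graph $\Sigma^{-1}(H)$ satisfies the hypotheses of Lemma~\ref{lma:finish}(b) with $\eps/2$ in place of $\eps$.

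\smallskip
In both cases $\Sigma^{-1}(H)$, and therefore $H$, has a perfect matching.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), combine Proposition~\ref{prp:lower} with Theorem~\ref{thm:main}(i) for $\eps=1/(4n^j)$.
For (b), Bernoulli's inequality gives $h(k,l)\le1/2$ when $l\ge k/2$.
So Theorem~\ref{thm:main}(iii) gives the bound unless $n<C$ and $k<2C$.
\end{proof}

\end{document}
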